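\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\floatstyle{ruled}
\newfloat{algo}{thp}{lop}
\floatname{algo}{Algorithm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{On the prediction of stationary functional time series\\ without principal components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional time series are usually predicted from a few scores per curve. This paper studies the cost of that reduction for an arbitrary stationary series, when the scores are $d$ Gaussian random projections that are drawn once and never changed. The expected prediction error is bounded from above and from below by the error of predicting from the complete curves observed in white noise. The noise levels are explicit functions of the eigenvalues of the spectral density operator, and under polynomial decay both are of the order of the $d$th eigenvalue. Only a finite second moment is assumed. As a consequence, fixed random scores attain in prediction the rate of two-sided dynamic principal components, on a class of autoregressions where the worst-case loss of ordinary principal components does not tend to zero. An automatic sample version is minimax up to logarithms for Gaussian series with memory $m$. It needs about $m$ observations, whereas autoregression on principal component scores can need a multiple of $m^2$. The main tool is an averaged corona theorem.
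\end{abstract}

\section{Introduction}

A functional time series $(Y_t\colon t\in\mathbb Z)$ consists of one curve per period, such as the pollution profile of a day. Most forecasts of such data begin by replacing each curve with $d$ numbers. In the method of Aue, Dubart Norinho and H\"ormann \cite{adh}, these numbers are functional principal component (FPC) scores. A vector autoregression of order $p$ is fitted to them, and $p$ and $d$ are selected by a final prediction error criterion. The method is meant for any stationary series. Its theoretical support is a bound for functional autoregressions (FAR) with Hilbert--Schmidt operators, in terms of the tail sum of the eigenvalues of the covariance operator. Later work has covered ARMA and linear processes \cite{kkw,kk}, consistency under weak conditions \cite{hk,seo}, and minimax prediction in the FAR(1) model \cite{mr}.

The covariance operator, however, does not measure the dimension of a time series correctly. The appropriate quantities are the \emph{dynamic eigenvalues}, those of the spectral density operator \cite{bri,hkh,pt}. A pattern that drifts through the domain may have a single dynamic eigenvalue and still need arbitrarily many FPCs. Dynamic FPCs exploit this, but they depend on the unknown spectrum and on future observations. It was noted in \cite{adh} that the latter stands in the way of their use in forecasting. Three questions arise:
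\begin{enumerate}\itemsep-.5ex
\item How much predictive accuracy is lost by reducing a general stationary series to $d$ scores?
\item Can the loss be governed by the dynamic eigenvalues if each score uses only the current curve?
\item Does this make a difference to the required sample size?
\end{enumerate}

These questions are answered here for scores that ignore the law of the series altogether, namely integrals of the curves against $d$ fixed Brownian motions. Theorem~\ref{th:main} shows that, for every linear prediction problem, keeping these scores acts like adding white noise to the curves. Under polynomial decay the noise level is the $d$th dynamic eigenvalue. No model, invertibility, mixing or eigenvalue gap is required. Theorem~\ref{th:far} shows that the resulting rate in $d$ cannot be improved by any one-sided linear filter, even one tailored to the series. Theorems~\ref{th:sample} and~\ref{th:minimax} give the consequences for finite samples.

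Random projections are well understood without the time dimension. Their near-optimality for low-rank approximation is shown in \cite{hmt}, and their relation to ridge regularization in \cite{dllm,lej}. They have been used for regression \cite{mm}, for forecasting \cite{bn}, and for universal sampling of multiband signals \cite{me,cge}. Applying the static theory frequency by frequency produces two-sided filters, which cannot forecast. The difficulty is therefore causality, together with the fact that the same projections are used at all lags. The closest causal results are qualitative. Tall rational transfer functions generically have no zeros and so have one-sided inverses \cite{ad}, a fact used for dynamic factor models in \cite{fhlz}; see \cite{ger} for non-rational factor models. Theorem~\ref{th:main} may be read as a quantitative form of this phenomenon for arbitrary spectra of infinite rank. Its proof combines the Wiener--Masani factorization \cite{wm} with Wolff's method for the corona problem \cite[Chapter VIII]{gar}. The new step is an average over rotations, which replaces the corona condition by a determinant.

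Section~\ref{s:meth} introduces the method. Section~\ref{s:pop} contains the population results and Section~\ref{s:sample} their sample versions. Section~\ref{s:con} concludes, and the proofs are collected in Appendix~\ref{s:app}.

\section{Methodology}\label{s:meth}

Let $H=L^2([0,1])$ have orthonormal basis $(e_\ell\colon\ell\ge0)$ and complexification $H_{\mathbb C}$. Operator and Hilbert--Schmidt norms are written $\|\cdot\|_{\mathcal L}$ and $\|\cdot\|_\cS$. Throughout, $(Y_t)$ is centered and weakly stationary in $H$ with $E\|Y_0\|^2<\infty$. A polynomial $a(z)=\sum_{j\ge0}a_jz^j$ with $a_j\in H$ defines the variable $a[Y]=\sum_j\langle a_j,Y_{-j}\rangle$.

Let $\omega$ be normalized Lebesgue measure on the unit circle. Herglotz's theorem, applied to the coordinates of $Y_t$, gives a finite measure $\rho=\omega+\rho_s$, with $\rho_s$ singular, and non-negative trace class operators $f(z)$ on $H_{\mathbb C}$ such that
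\begin{equation}\label{e:spec}
E\big[a[Y]^2\big]=\int\|f^{1/2}a\|^2\,d\rho,\qquad \int\tr f\,d\rho=E\|Y_0\|^2 .
\end{equation}
The measure $\rho$ is invariant under conjugation and $f(\bar z)=\overline{f(z)}$. If a spectral density exists, take $\rho=\omega$. The dynamic eigenvalues $\lambda_1(z)\ge\lambda_2(z)\ge\cdots$ are the eigenvalues of $f(z)$. Put
\begin{equation}\label{e:levels}
\tau_k(z)=\sum_{j>k}\lambda_j(z),\qquad
\gamma_k(z)=\prod_{j=1}^k\Big(\lambda_j(z)+\frac{\tau_k(z)}k\Big)^{1/k},\qquad
\bar\lambda_j=\int\lambda_j\,d\rho .
\end{equation}
The number $\bar\lambda_j$ is the variance of the $j$th dynamic FPC score.

Let $g_{i\ell}$ be independent standard normal variables, independent of all other random quantities, and let $g_i(x)=\sum_\ell g_{i\ell}\langle x,e_\ell\rangle$. This is the Wiener integral of $x$ against a Brownian motion. The \emph{random scores} are
\[
Z_t=(g_1(Y_t),\ldots,g_d(Y_t))^\top .
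\]
Write $G=(g_1,\ldots,g_d)$, and let $E_G$ and $E_Y$ denote expectation over $G$ and given $G$. For a Hilbert--Schmidt operator $T$ on $H$, the series $Tg_i=\sum_\ell g_{i\ell}Te_\ell$ converges almost surely and in mean square. Hence $(Z_t)$ is stationary with finite variance for almost every $G$. For a polynomial $b$ with coefficients in $\mathbb R^d$, let $b[Z]=\sum_jb_j^\top Z_{-j}$. By passing to the limit, \eqref{e:spec} extends to
\[
E_Y\big[(b[Z]-a[Y])^2\big]=\int\|f^{1/2}(Gb-a)\|^2\,d\rho .
\]

The procedure is summarized in Algorithm~\ref{alg:1}. The random directions are not used to expand the forecast. Instead, the curves are regressed directly on the lagged scores.

\begin{algo}
\caption{Prediction from Random Scores}\label{alg:1}
\begin{enumerate}
\item Fix $d$. Draw $g_1,\ldots,g_d$ once and compute $Z_1,\ldots,Z_n$.
\item Fix $p$. Form the vectors $x_t=(Z_{t-1}^\top,\ldots,Z_{t-p}^\top)^\top\in\mathbb R^{pd}$.
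\item Regress $Y_t$ on $x_t$ and evaluate the fit at $x_{n+1}$.
\end{enumerate}
\end{algo}

\section{Predicting from random scores}\label{s:pop}

\subsection{Comparison with noisy curves}

Let $V$ be any square integrable random element of $H$, for example $V=Y_h$ with $h\geq1$. Given $G$, the error of its best linear predictor from the past of the scores is
\[
\cE_d=\inf E_Y\Big\|V-\sum_{j\ge0}B_jZ_{-j}\Big\|^2,
\]
where the infimum is over finite sequences of linear maps $B_j\colon\mathbb R^d\to H$.

A \emph{filter of order} $m$ is a polynomial $\Pi(z)=\sum_{0\le j<m}\Pi_jz^j$ with Hilbert--Schmidt coefficients. Write $\Pi[Y]=\sum_j\Pi_jY_{-j}$ and $\|\Pi\|^2=\sum_j\|\Pi_j\|_\cS^2$. For a function $\mu\ge0$ on the circle, define
\[
\cN(\mu)=\inf_\Pi\Big\{E\|V-\Pi[Y]\|^2+\int\mu(z)\|\Pi(z)\|_\cS^2\,d\rho\Big\},
\]
with the infimum over filters of all orders. This is the error of predicting $V$ from the complete past curves when they are observed with noise. The noise is white in the argument of the curve, and each of its coordinates has spectral measure $\mu\,d\rho$. In particular, $\sigma^2=\cN(0)$ is the smallest linear prediction error, and $\cE_d\ge\sigma^2$.

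\begin{theorem}\label{th:main}
Let $d\ge32$, $k=\lfloor d/8\rfloor$ and $K=12000$. For every stationary series and every $V$,
\[
\cN\Big(\frac{\tau_{d+3}}{3d}\Big)\ \le\ E_G[\cE_d]\ \le\ \cN(K\gamma_k).
\]
\end{theorem}

The proof is given in Sections~\ref{ss:corona}--\ref{ss:main}. Since $\cE_d-\sigma^2\ge0$, Markov's inequality turns the upper bound into a statement about a single draw of $G$.

\begin{corollary}\label{co:main}
(a) Suppose that $c_1w(z)j^{-\alpha}\le\lambda_j(z)\le c_2w(z)j^{-\alpha}$ for all $j$ and $z$, with $\alpha>1$, $c_1>0$ and some function $w$. Then there are $c,C>0$, depending only on $\alpha$ and $c_2/c_1$, such that for all $d\ge32$ and all $V$,
\[
c\,\big(\cN(\lambda_d)-\sigma^2\big)\le E_G[\cE_d]-\sigma^2\le C\,\big(\cN(\lambda_d)-\sigma^2\big).
\]
(b) If $f$ has rank at most $q$ and $d\ge8\max(q+1,4)$, then $\cE_d=\sigma^2$ almost surely.
\end{corollary}

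\begin{proof}
In (a), both noise levels lie between constant multiples of $\lambda_d$, because $k!\ge(k/e)^k$. The function $t\mapsto\cN(t\lambda_d)-\sigma^2$ is concave, non-decreasing and zero at $t=0$. Constant factors can therefore be moved outside. In (b), $\gamma_k=0$.
\end{proof}

Part (a) gives the exact order of the loss for each individual series and target, uniformly in the forecast horizon.

\subsection{The error caused by dimension reduction}

For autoregressions there is an explicit bound that needs no compactness of the operators. Let $V=Y_1$. The \emph{loss} of a reduction is the error of the best linear predictor from its entire past, minus $\sigma^2$. For $\alpha>1$, let $\mathcal A_\alpha$ be the class of causal FAR(1) processes with $\|\Psi\|_{\mathcal L}\le2$ and $\bar\lambda_j\le j^{-\alpha}$ for all $j$.

\begin{theorem}\label{th:far}
Let $d$, $k$ and $K$ be as in Theorem~\ref{th:main}. Suppose that $Y_t=\sum_{j\ge1}\Psi_jY_{t-j}+\varepsilon_t$, where $\varepsilon_t$ is uncorrelated with the past and $\psi=\sum_j\|\Psi_j\|_{\mathcal L}<\infty$. Then
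\begin{equation}\label{e:far}
E_G[\cE_d]\le\sigma^2+K\psi^2d\prod_{j=1}^k\Big(\bar\lambda_j+\frac1k\sum_{i>k}\bar\lambda_i\Big)^{1/k}.
\end{equation}
Moreover, with $c,C>0$ depending only on $\alpha$, the following hold.
\begin{itemize}\itemsep0ex
\item[(a)] On $\mathcal A_\alpha$, the expected loss of $d$ random scores is at most $Cd^{1-\alpha}$.
\item[(b)] For some member of $\mathcal A_\alpha$, every one-sided time-invariant linear reduction to dimension $d$ has loss at least $cd^{1-\alpha}$.
\item[(c)] For every $d$, there is a member of $\mathcal A_\alpha$ for which the first $d$ FPC scores have loss at least $1/4$, while $32$ random scores have loss zero.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{ss:far}. Tail sums of the $\bar\lambda_j$ never exceed those of the covariance eigenvalues \cite{hkh}. If the latter eigenvalues are $O(j^{-\alpha})$, then \eqref{e:far} therefore gives the same order $d^{1-\alpha}$ as Theorem~3.2 of \cite{adh}. Part (c) shows that it can give much more. FPC scores may still be better for a particular series. At the population level, using both sets of scores is at least as good as using either.

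\section{Prediction from a finite sample}\label{s:sample}

\subsection{Order and dimension selection}

Algorithm~\ref{alg:2} is a version of Algorithm~\ref{alg:1} without tuning parameters. It uses the regularized least squares rule of \cite{vov,aw} twice, first to fit each pair $(p,d)$ and then to combine the fits. The final average over starting points is a device taken from \cite{hjw}.

\begin{algo}
\caption{Automatic Prediction from Random Scores}\label{alg:2}
Let $T=\lfloor n/2\rfloor$ and let $\mathcal J$ be the set of pairs $(p,d)$ of powers of two with $pd\le n/2$. Perform Steps 1 and 2 for each $s=n+2-T,\ldots,n+1$ and $t=s,\ldots,n+1$.
\begin{enumerate}
\item For $(p,d)\in\mathcal J$, with $x_t$ as in Algorithm~\ref{alg:1}, compute
\[
\hat y_t^{p,d}=\sum_{i=s}^{t-1}Y_i\,x_i^\top\Big(I+\sum_{j=s}^tx_jx_j^\top\Big)^{-1}x_t .
\]
\item Let $X_t\colon\mathbb R^{\mathcal J}\to H$ have the columns $\hat y_t^{p,d}$ and compute
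\[
\hat Y_t^{(s)}=X_t\Big(I+\sum_{j=s}^tX_j^*X_j\Big)^{-1}\sum_{i=s}^{t-1}X_i^*Y_i .
\]
\item Let $\hat Y_{n+1}$ be the average of the $T$ curves $\hat Y_{n+1}^{(s)}$.
\end{enumerate}
\end{algo}

The number of lags needed is controlled by the following notion. Let $m\ge1$ and $k\ge4$ be integers and let $\mu>0$ be a constant. Call $(m,k,\mu)$ \emph{admissible} if there is a spectral density $\tilde f$ such that, for all polynomials $a$,
\begin{equation}\label{e:adm}
E\big[a[Y]^2\big]\le\int\|\tilde f^{1/2}(z)\,a(e^{1/m}z)\|^2d\omega
\qquad\text{and}\qquad\sup_z\log\det(I+\tilde f(z)/\mu)\le k .
\end{equation}

\begin{lemma}\label{le:adm}
(a) For every stationary series with autocovariances $C_h$, the first inequality in \eqref{e:adm} holds for the lag-window spectral density with autocovariances $e^{-|h|/m}C_h$.

(b) Let $Y_t=\sum_{j=0}^m\Theta_j\varepsilon_{t-j}$, with Hilbert--Schmidt operators $\Theta_j$ and independent standard Gaussian white noises $\varepsilon_t$ on $H$. If $\sup_z\log\det(I+f(z)/\mu)\le k$, then $(m,k,e^2\mu)$ is admissible.
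\end{lemma}

\begin{theorem}\label{th:sample}
Let $(Y_t)$ be strictly stationary with $E\|Y_0\|^2\le1$. Let $n\ge4$ and $M_n=(E\max_{1\le t\le n}\|Y_t\|^4)^{1/2}$. There is an absolute constant $C$ such that Algorithm~\ref{alg:2} satisfies
\[
E\|Y_{n+1}-\hat Y_{n+1}\|^2\le E\|Y_1-\Pi[Y]\|^2+C\mu\|\Pi\|^2+C(1+M_n)\frac{mk\log^3n}{n}
\]
for every admissible $(m,k,\mu)$ with $\mu\ge1/n$ and every filter $\Pi$ of order $m$.
\end{theorem}

Both results are proved in Section~\ref{ss:sample}. The expectation includes $G$, and the forecast continues the same realization that is used for fitting.

\subsection{Comparison with principal component prediction}

For $\alpha>1$, let $\mathcal G(m,\alpha)$ be the class of Gaussian moving averages as in Lemma~\ref{le:adm}(b) with $E\|Y_0\|^2\le1$ and $\lambda_j(z)\le j^{-\alpha}$ for all $z$ and $j\ge2$. Let $\sigma_m^2$ be the infimum of $E\|Y_1-\Pi[Y]\|^2$ over filters of order $m$ with $\|\Pi\|\le1$. The \emph{excess error} of a one-step forecast is its mean squared error minus $\sigma_m^2$.

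\begin{theorem}\label{th:minimax}
Let $n\ge4$ and $1\le m\le n$. With $c,C>0$ depending only on $\alpha$, the following hold.
\begin{itemize}\itemsep0ex
\item[(a)] On $\mathcal G(m,\alpha)$, Algorithm~\ref{alg:2} has excess error at most $C(m/n)^{\alpha/(\alpha+1)}\log^5n$.
\item[(b)] Every forecast based on $Y_1,\ldots,Y_n$ has excess error at least $c(m/n)^{\alpha/(\alpha+1)}$ for some member of $\mathcal G(m,\alpha)$.
\item[(c)] Let $m$ be a multiple of $8$. For some member of $\mathcal G(m,\alpha)$, the best linear predictor from $p$ lags of the first $d$ population FPC scores has excess error at least $c$ whenever $pd\le m^2/8$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{ss:minimax}. The least squares fit and the selection criterion of \cite{adh} require $pd<n$. The error analysis of that paper uses population FPCs and coefficients from an independent sample. In that setting, part (c) shows that the excess error stays bounded away from zero as long as $n\le m^2/8$. Random scores need $n$ to exceed $m$ by only a logarithmic factor.

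\section{Conclusions}\label{s:con}

The dynamic eigenvalues determine how many scores are needed to preserve the predictive content of the curves up to a given noise level. The scores themselves require neither filtering nor any knowledge of the series. Three limitations remain. The constants are large and have not been optimized, so the results do not establish an advantage at small $d$. The two noise levels in Theorem~\ref{th:main} may differ in order if the eigenvalues decay faster than polynomially. Finally, a logarithmic gap is left in Theorem~\ref{th:minimax}.

\appendix
\section{Theoretical considerations}\label{s:app}

Let $\cH^2$ and $\cH^\infty$ be the Hardy spaces of the unit disc, and let $\|\cdot\|_2$ be the norm of $L^2(\omega)$. Three classical facts are used.
\begin{itemize}\itemsep0ex
\item[(F1)] An integrable positive definite matrix function $W$ with $\log\det W\in L^1(\omega)$ factors as $W=\Phi^*\Phi$, where $\Phi$ has entries in $\cH^2$ and $\det\Phi$ is outer \cite{wm}.
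\item[(F2)] The Smirnov class is an algebra that contains $\cH^2$ and is closed under division by outer functions. A member with boundary values in $L^2$ or $L^\infty$ lies in $\cH^2$ or $\cH^\infty$, respectively \cite[Chapter II]{gar}.
\item[(F3)] For $0\le w\in L^1(\rho)$, the closure of the polynomials in $L^2(w\,d\rho)$ is the direct sum of their closure in $L^2(w\,d\omega)$, which contains $\cH^\infty$, and all of $L^2(w\,d\rho_s)$ \cite[Chapter 4]{hof}.
\end{itemize}

\subsection{An averaged corona theorem}\label{ss:corona}

Let $u$ be uniform on the unit sphere of $\mathbb R^N$. For an invertible complex $N\times N$ matrix $A$,
\begin{equation}\label{e:neg}
E|A^\top u|^{-q}\le|\det A|^{-q/N},\qquad 0<q\le N .
\end{equation}
Indeed, $|A^\top u|^2=u^\top Su$ with $S=\mathrm{Re}(AA^*)$, and $\det S\ge|\det A|^2$ by concavity of $\log\det$. Computing the volume of an ellipsoid in polar coordinates gives $E(u^\top Su)^{-N/2}=(\det S)^{-1/2}$. Jensen's inequality covers $q<N$. For any $A$, one also has
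\begin{equation}\label{e:pos}
E|A^\top u|^4=\frac{(\tr S)^2+2\,\tr S^2}{N(N+2)}\le\frac{3\|A\|_\cS^4}{N^2}.
\end{equation}

\begin{lemma}\label{le:corona}
Let $N\ge16$. Let $A$ be an analytic $N\times N$ matrix function on the disc with $\|A\|_{\mathcal L}\le1$ and $\det A=\delta^N$, where $\delta$ is analytic without zeros. Let $h=\delta^4\eta$ with $\eta\in\cH^2$. There is a measurable $B(u)$ with $E[B^2]\le33^2\|\eta\|_2^2$ such that, whenever $B(u)<\infty$, the equation $u^\top A\beta=h$ has a solution $\beta\in\cH^2(\mathbb C^N)$ with $\|\beta\|_2\le B(u)$.
\end{lemma}

\begin{proof}
Suppose first that the hypotheses hold on a neighborhood of the closed disc. Let $d\Lambda=\frac2\pi\log\frac1{|z|}\,dx\,dy$, with $L^2$ norm $\|\cdot\|_\Lambda$. Green's formula reads $\int\phi\,d\omega=\phi(0)+\int\partial\bar\partial\phi\,d\Lambda$. It gives $\|\xi'\|_\Lambda\le\|\xi\|_2$ for analytic vector functions $\xi$. If $v$ is another such function and $|v|\le1$, the identity $v'\otimes\xi=(v\otimes\xi)'-v\otimes\xi'$ yields
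\begin{equation}\label{e:carl}
\big\|\,|v'|\,|\xi|\,\big\|_\Lambda\le2\|\xi\|_2 .
\end{equation}

Fix $u$ and let $v=A^\top u$, so that $0<|v|\le1$. Define
\[
J=\bar v\,\overline{v'}^{\top}-\overline{v'}\,\bar v^\top,\qquad\Omega=h|v|^{-4}J .
\]
Direct differentiation shows that $\Omega v=-\bar\partial(h\bar v/|v|^2)$. Let $M$ be a smooth antisymmetric solution of $\bar\partial M=\Omega$ on the closed disc, obtained entrywise by a Cauchy transform. After subtracting an analytic function, assume that its boundary values have only negative Fourier frequencies. Then
\[
\beta=h\bar v/|v|^2+Mv
\]
is analytic, and $v^\top\beta=h$ by antisymmetry.

The boundary values of $\bar M$ extend to an analytic $\xi$ with $\xi(0)=0$. Use the Hilbert--Schmidt norm for matrices, and a dot for the sum of entrywise products. Green's formula gives
\[
\|M\|_2^2=\int M\cdot\xi\,d\omega=\int(\partial\Omega\cdot\xi+\Omega\cdot\xi')\,d\Lambda .
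\]
Since $\partial J=0$ and $\|J\|_\cS\le\sqrt2|v||v'|$,
\[
\|\Omega\|_\cS\le\sqrt2\,\frac{|h||v'|}{|v|^4},\qquad
\|\partial\Omega\|_\cS\le\sqrt2\,|v'|\Big(\frac{|h'|}{|v|^3}+\frac{2|h||v'|}{|v|^4}\Big).
\]
Put $I_0=\|h/|v|\|_2$, $I_1=\|h'/|v|^3\|_\Lambda$ and $I_2=\|h|v'|/|v|^4\|_\Lambda$. The Cauchy--Schwarz inequality and \eqref{e:carl} give $\|M\|_2\le\sqrt2(2I_1+5I_2)$. An antisymmetric matrix satisfies $\|M\|_{\mathcal L}\le\|M\|_\cS/\sqrt2$. Hence
\[
\|\beta\|_2\le B(u):=I_0+2I_1+5I_2 .
\]

Now average over $u$, recalling that $|\delta|\le1$. By \eqref{e:neg}, $E[I_0^2]\le\|\eta\|_2^2$. By \eqref{e:neg} and \eqref{e:carl},
\[
(E[I_1^2])^{1/2}\le\|h'\delta^{-3}\|_\Lambda\le\|\eta'\|_\Lambda+4\|\delta'\eta\|_\Lambda\le9\|\eta\|_2 .
\]
For $I_2$, use \eqref{e:pos} for $A'$, then \eqref{e:neg} with $q=16$, and then \eqref{e:carl} for $A/\sqrt N$, whose Hilbert--Schmidt norm is at most one. This gives
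\[
E[I_2^2]\le\sqrt3\int|\eta|^2\,\frac{\|A'\|_\cS^2}{N}\,d\Lambda\le7\|\eta\|_2^2 .
\]
The claim follows from $1+18+5\sqrt7<33$.

In general, apply this to $A(r_jz)$, $\delta(r_jz)$ and $\eta(r_jz)$ with $r_j\uparrow1$, and let $B$ be the lower limit of the resulting bounds. Fatou's lemma preserves the estimate. If $B(u)<\infty$, a weak limit of the solutions along a suitable subsequence solves the original equation and has norm at most $B(u)$.
\end{proof}

\subsection{Causal filters of random scores}

In this section $k\ge4$ and $N=4k$. The function $\mu\in L^1(\rho)$ is bounded away from zero and satisfies $\mu(\bar z)=\mu(z)$. Put
\[
s=N\mu,\qquad\nu=\mu\det(I+f/\mu)^{1/k},
\]
and assume that $\nu$ is integrable. Let $F(z)$ be the Gram matrix of $f^{1/2}(z)g_1,\ldots,f^{1/2}(z)g_N$, and let $W=sI+F$. The first lemma says that one score is nearly a causal function of the others.

\begin{lemma}\label{le:key}
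For every real polynomial $h$,
\[
E_G\Big[\inf_q\int q^*Wq\,d\rho\Big]\le33^2N\int\nu|h|^2d\rho,
\]
where $q$ ranges over polynomials with coefficients in $\mathbb R^N$ and last coordinate $h$.
\end{lemma}

\begin{proof}
For a real unit vector $u$, let $D(u)$ be the same infimum under the constraint $u^\top q=h$. By rotation invariance of $(g_1,\ldots,g_N)$, the value $E_G[D(u)]$ does not depend on $u$. So $u$ may be taken uniform. It is shown first that, for fixed $G$,
\begin{equation}\label{e:det}
E_u[D(u)]\le33^2\int s|h|^2\det(W/s)^{4/N}d\rho .
\end{equation}

Assume that the right-hand side is finite. By (F1), write $W=\Phi^*\Phi$ and $s=|\phi|^2$, $\omega$-almost everywhere, with $\phi$ outer. The matrix $A=\phi\Phi^{-1}$ satisfies $AA^*=sW^{-1}\le I$ on the circle. By (F2), it is a contraction on the disc. The function $\delta=(\det A)^{1/N}$ is outer, so $\eta=\phi h\delta^{-4}$ lies in $\cH^2$, with $|\eta|^2=s|h|^2\det(W/s)^{4/N}$ on the circle. Take $\beta$ from Lemma~\ref{le:corona} with $u^\top A\beta=\phi h$. Then $q=A\beta/\phi$ lies in $\cH^2$ and satisfies $u^\top q=h$ and $q^*Wq=|\beta|^2$.

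On an $\omega$-null set that carries $\rho_s$, put $q=hW^{-1}u/(u^\top W^{-1}u)$. There $u^\top q=h$, and \eqref{e:neg} gives $E_u[q^*Wq]\le s|h|^2\det(W/s)^{1/N}$. Thus $q$ obeys the bound in \eqref{e:det}.

It remains to replace $q$ by a polynomial. Let $q_0=q-uh$, so that $u^\top q_0=0$. Let $\psi_j$ be the outer function with modulus $\min(1,j/|q_0|)$ and $\psi_j(0)>0$. On the carrier of $\rho_s$, let $\psi_j$ be the indicator of $|q_0|\le j$. Then $|\psi_j|\le1$ and $\psi_j\to1$ in measure, so $\psi_jq_0\to q_0$ in the norm defined by $W$. By (F3) with $w=\tr W$, each $\psi_jq_0$ is a limit in that norm of polynomials $\tilde q$ with $u^\top\tilde q=0$. Finally, $W(\bar z)=\overline{W(z)}$, so taking real parts of the coefficients of $uh+\tilde q$ does not increase its norm. This proves \eqref{e:det}.

Fix $z$ and let $\pi_j$ be the $j$th elementary symmetric function of the eigenvalues of $f(z)$. If $f(z)$ acts on finitely many coordinates, the Cauchy--Binet formula shows that each principal $j\times j$ minor of $F$ has expectation $j!\,\pi_j$. Therefore
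\[
E_G\det(I+F/s)=\sum_{j=0}^N\binom Nj\frac{j!\,\pi_j}{(N\mu)^j}\le\det(I+f/\mu).
\]
Truncation and Fatou's lemma extend the inequality to all $f(z)$. Since $4/N=1/k\le1$, Jensen's inequality and \eqref{e:det} complete the proof.
\end{proof}

Let $b$ be a random polynomial of fixed degree whose coefficients are square integrable functions of $G$, and let $b^{(i)}$ be its $i$th coordinate. Then
\[
\bar a=E_G[Gb]:=\sum_\ell E_G\Big[\sum_ig_{i\ell}b^{(i)}\Big]e_\ell
\]
has coefficients in $H$ by Bessel's inequality, and $E_G[b[Z]]=\bar a[Y]$. Hence, for real $V$,
\begin{equation}\label{e:bv}
E\big[(V-b[Z])^2\big]=E\big[(V-\bar a[Y])^2\big]+E_G\int\|f^{1/2}(Gb-\bar a)\|^2d\rho .
\end{equation}
The next lemma imitates any causal filter without bias. One half of the scores gives a crude unbiased version, and the other half serves as control variates.

\begin{lemma}\label{le:dec}
Let $d=8k$. For every polynomial $a$ with coefficients in $H$, there is a random polynomial $b$ as above with $E_G[Gb]=a$ and
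\[
E_G\int\big(\|f^{1/2}(Gb-a)\|^2+4k\mu|b|^2\big)d\rho\le2200\int\nu\|a\|^2d\rho .
\]
\end{lemma}

\begin{proof}
Assume $a\neq0$. Regard $L^2(\rho;H_{\mathbb C}\oplus\mathbb C^d)$ as a real Hilbert space. Let $u_1,\ldots,u_d$ be the standard basis of $\mathbb R^d$. For a real polynomial $h$, put $S_ih=(hf^{1/2}g_i,\sqrt s\,hu_i)$. Let $Q$ be the projection onto the orthogonal complement of $\{S_ih\colon i<N,\ \deg h\le L\}$. Write $a=\sum_\ell a^{(\ell)}e_\ell$. Lemma~\ref{le:key} and dominated convergence show that, for $L$ large enough,
\begin{equation}\label{e:Q}
\sum_\ell E_G\|QS_Na^{(\ell)}\|^2\le1100N\int\nu\|a\|^2d\rho .
\end{equation}

For the $N+1$ indices $i=N,\ldots,d$, let $g_i(a)=\sum_\ell g_{i\ell}a^{(\ell)}$ and
\[
b^{(i)}=\frac{g_i(a)}{N+1},\qquad U_i=S_ig_i(a)-(f^{1/2}a,0).
\]
Let $U$ be the average of the $U_i$. For $i<N$, define $b^{(i)}$ of degree at most $L$ by $\sum_{i<N}S_ib^{(i)}=-(I-Q)U$. Then
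\[
\big(f^{1/2}(Gb-a),\sqrt s\,b\big)=QU .
\]
Let $E'$ denote expectation given $g_1,\ldots,g_{N-1}$. Under $E'$, the $U_i$ are independent and centered. As $s$ is bounded below, the $b^{(i)}$ with $i<N$ are uniformly bounded linear functions of $U$, and so are centered too. It follows that $E_G[Gb]=a$.

With $y_{\ell\ell'}=(a^{(\ell)}f^{1/2}e_{\ell'},0)$ and $w_{i\ell}=(0,\sqrt s\,a^{(\ell)}u_i)$,
\[
U_i=\sum_{\ell,\ell'}\big(g_{i\ell}g_{i\ell'}-1_{\{\ell=\ell'\}}\big)y_{\ell\ell'}+\sum_\ell g_{i\ell}w_{i\ell}.
\]
The Gaussian moment formulas give
\[
E'\|QU_i\|^2\le2\sum_{\ell,\ell'}\|Qy_{\ell\ell'}\|^2+\sum_\ell\|Qw_{i\ell}\|^2\le2\sum_\ell E'\|QS_ia^{(\ell)}\|^2 .
\]
The last sum is the same for all $i\ge N$. So $E_G\|QU\|^2$ is at most $2/(N+1)$ times the left-hand side of \eqref{e:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:main}

Both $\cE_d$ and $\cN(\mu)$ are sums over the coordinates of $V$. It suffices to treat real $V$, with polynomials $a$ in place of filters $\Pi$.

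\emph{Upper bound.} Take $\mu=\lambda_k+\tau_k/k+\epsilon$ with $\epsilon>0$. Then $\prod_{j>k}(1+\lambda_j/\mu)\le e^k$, and therefore
\begin{equation}\label{e:nu}
\nu\le2e\prod_{j=1}^k\big(\lambda_j+\tau_k/k+\epsilon\big)^{1/k}\le2e\big(\tr f/k+\epsilon\big).
\end{equation}
Apply Lemma~\ref{le:dec} to the first $8k$ scores, insert the result in \eqref{e:bv} and let $\epsilon\downarrow0$. For every $a$, this gives
\[
E_G[\cE_d]\le E\big[(V-a[Y])^2\big]+4400e\int\gamma_k\|a\|^2d\rho ,
\]
and $4400e<K$.

\emph{Lower bound.} Enumerate the polynomials with coefficients in $\mathbb Q^d$, starting with zero. For each $G$, let $b$ be the best among the first $L$ of them. By dominated convergence, $E[(V-b[Z])^2]\to E_G[\cE_d]$ as $L\to\infty$. In view of \eqref{e:bv}, it is enough to prove the following at each fixed $z$ with $\tau_{d+3}>0$. If $\beta\in\mathbb C^d$ is a bounded function of $G$ and $x=E_G[G\beta]$, then
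\begin{equation}\label{e:cr}
E_G\|f^{1/2}(G\beta-x)\|^2\ge\frac{\tau_{d+3}}{3d}\|x\|^2 .
\end{equation}

Let $R$ project onto the orthogonal complement of $f^{1/2}x$ and $f^{1/2}\bar x$, and let $M$ be the Gram matrix of the vectors $Rf^{1/2}g_i$, $i\le d$. The left-hand side of \eqref{e:cr} is at least $E_G[\beta^*M\beta]$. The operator $Rf^{1/2}$ annihilates the real and imaginary parts of $x$. Hence $M$ is independent of $\zeta=(g_1(x),\ldots,g_d(x))^\top$. Since $E_G[\zeta^*\beta]=\|x\|^2$ and $E_G[\zeta\zeta^*]=\|x\|^2I$, the Cauchy--Schwarz inequality gives
\[
\|x\|^4\le E_G[\beta^*M\beta]\;\|x\|^2\,E_G[\tr M^{-1}].
\]
It remains to show that $M$ is invertible and $E_G[(M^{-1})_{ii}]\le3/\tau_{d+3}$.

The squared distance of $Rf^{1/2}g_i$ from the span of the other $d-1$ vectors is $\|R_if^{1/2}g_i\|^2$. Here $R_i$ is a projection of corank at most $d+1$ that is independent of $g_i$. Given $R_i$, this distance is distributed as $\sum_j\theta_j\xi_j^2$, with independent standard normal $\xi_j$ and with $\theta_1\ge\theta_2\ge\cdots$ the eigenvalues of $\mathrm{Re}(f^{1/2}R_if^{1/2})$. Tail sums of eigenvalues are concave, so taking the real part does not decrease them. Interlacing then gives $\sum_{j\ge3}\theta_j\ge\tau_{d+3}$. In particular, the distance is almost surely positive, and its inverse is $(M^{-1})_{ii}$. Group the terms in consecutive triples. Jensen's inequality and $E[1/\chi_3^2]=1$ yield
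\[
E\Big[\Big(\sum_j\theta_j\xi_j^2\Big)^{-1}\Big]\le\Big(\sum_{j\ge1}\theta_{3j}\Big)^{-1}\le\frac3{\tau_{d+3}} .
\]
This proves \eqref{e:cr} and the theorem.\qed

\subsection{Proof of Theorem~\ref{th:far}}\label{ss:far}

Let $\tilde Y_t$ be the coordinatewise projection of $Y_t$ onto the closed span of the first $N-1$ scores up to time $t$. Averaging over $g_N$ shows that $E\|Y_0-\tilde Y_0\|^2$ equals the expected squared distance of $g_N(Y_0)$ from this span at $t=0$. Lemma~\ref{le:key} with $h=1$ and \eqref{e:nu} therefore give
\[
E\|Y_0-\tilde Y_0\|^2\le33^2\cdot4k\cdot2e\int\gamma_k\,d\rho\le Kd\int\gamma_k\,d\rho .
\]
The predictor $\sum_j\Psi_j\tilde Y_{1-j}$ has error at most $\sigma^2+\psi^2E\|Y_0-\tilde Y_0\|^2$. H\"older's inequality now yields \eqref{e:far}, and (a) follows from $k!\ge(k/e)^k$.

For (b), let $Y_t=Y_{t-1}/2+\varepsilon_t$ have covariance eigenvalues $j^{-\alpha}$. Then $f$ is a scalar function times the covariance operator, so $\bar\lambda_j=j^{-\alpha}$. The loss of a one-sided reduction is one quarter of its error in reconstructing $Y_0$. Under the isometry \eqref{e:spec}, the reduced series spans at each frequency a space of dimension at most $d$. The reconstruction error is thus at least $\int\tau_d\,d\rho=\sum_{j>d}j^{-\alpha}$, as in \cite{hkh}.

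For (c), take independent standard normal $\varepsilon_t$ and put
\begin{equation}\label{e:drift}
D_t=\sum_{j=0}^{m-1}c_j\varepsilon_{t-j}e_j,\qquad\frac1{2m}\le c_0^2<\cdots<c_{m-1}^2\le\frac3{4m}.
\end{equation}
This is an FAR(1) process whose operator is a nilpotent weighted shift of norm at most $\sqrt{3/2}$. Its spectral density has rank one, with eigenvalue at most $3/4$. So it belongs to $\mathcal A_\alpha$, and Corollary~\ref{co:main}(b) applies with $32$ scores. Its first $d$ FPCs are $e_{m-1},\ldots,e_{m-d}$. Up to time zero, their scores involve only the $\varepsilon_t$ with $t\le d-m$. The coordinates $1,\ldots,m-d$ of $D_1$ are independent of these, although they are determined by $D_0$. The loss is at least $(m-d)/(2m)$, which equals $1/4$ for $m=2d$.\qed

\subsection{Proofs of Lemma~\ref{le:adm} and Theorem~\ref{th:sample}}\label{ss:sample}

Throughout, $r=e^{1/m}$.

\begin{proof}[Proof of Lemma~\ref{le:adm}]
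(a) For $|w|=1$, one has $a(w)=\int P_{w/r}(z)a(rz)\,d\omega(z)$, where $P$ is the Poisson kernel. Apply Jensen's inequality to $\|f^{1/2}(w)a(w)\|^2$ and integrate in $w$. This gives the claim with $\tilde f(z)=\int P_{w/r}(z)f(w)\,d\rho(w)$, which is the stated density.

(b) Here $f=\Phi^*\Phi$ with $\Phi(z)=\sum_j\Theta_j^*z^j$. Quadratic means of the polynomial $\Phi a$ increase with the radius. So the first inequality in \eqref{e:adm} holds with $\tilde f(z)=\Phi(rz)^*\Phi(rz)$. Let $\Phi_0(w)=w^m\Phi(1/w)$, again a polynomial. By the Cauchy--Binet formula, $\det(I+\Phi_0^*\Phi_0/\mu)$ is a sum of squared moduli of analytic functions. It is at most $e^k$ on the circle, and hence on the disc. Evaluate it at $w=1/(rz)$ and use $r^{2m}=e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
\emph{Step 1: estimation.} The inequality of \cite{vov,aw} is needed for vector responses. Let $X_t$ map $\mathbb R^D$ into a Hilbert space containing $y_t$. Put $A_t=I+\sum_{i\le t}X_i^*X_i$, $c_t=\sum_{i\le t}X_i^*y_i$, $\hat y_t=X_tA_t^{-1}c_{t-1}$ and $\kappa_t=\tr(A_t^{-1}X_t^*X_t)$. The minimum of $|w|^2+\sum_{i\le t}\|y_i-X_iw\|^2$ equals $\sum_{i\le t}\|y_i\|^2-c_t^\top A_t^{-1}c_t$. Since $A_{t-1}^{-1}-A_t^{-1}\ge A_t^{-1}X_t^*X_tA_t^{-1}$, its increment at time $t$ is at least $\|y_t-\hat y_t\|^2-\kappa_t\|y_t\|^2$. Thus, for every $w$,
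\[
\sum_{t=1}^T\|y_t-\hat y_t\|^2\le\sum_{t=1}^T\|y_t-X_tw\|^2+|w|^2+\sum_{t=1}^T\kappa_t\|y_t\|^2 .
\]
Concavity gives $\sum_t\kappa_t\le\log\det A_T\le D\log(1+S)$, where $S=\sum_t\|X_t\|_\cS^2/D$.

Apply this to each coordinate in Step 1 of Algorithm~\ref{alg:2} and sum over the coordinates. There $D=pd$ and $E[S]\le n$. Apply it also to Step 2, with $w$ a standard basis vector. There $D\le\log_2^2n$ and $E[S]\le n^2$, because $\|\hat y_t^{p,d}\|^2\le\sum_{i=s}^{t-1}\|Y_i\|^2$ by the Cauchy--Schwarz inequality. The function $\log^2(e+x)$ is concave on $[0,\infty)$. In both cases, therefore, $E[\sum_t\kappa_t\|Y_t\|^2]\le CM_nD\log n$.

By stationarity and convexity, the error of $\hat Y_{n+1}$ is at most the average expected error over one run of length $T$. Hence, for every $(p,d)\in\mathcal J$,
\begin{equation}\label{e:est}
E\|Y_{n+1}-\hat Y_{n+1}\|^2\le\Delta_{p,d}+C(1+M_n)\frac{pd\log n+\log^3n}n,
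\end{equation}
where
\[
\Delta_{p,d}=E_G\Big[\inf_B\Big\{E_Y\Big\|Y_1-\sum_{j<p}B_jZ_{-j}\Big\|^2+\frac1T\sum_{j<p}\|B_j\|_\cS^2\Big\}\Big]\le1 .
\]

\emph{Step 2: approximation.} Let $d\ge8k$ and $p\ge3m\log n$ be the smallest such powers of two, so that $pd\le96mk\log n$. If $pd>n/2$, the theorem follows from \eqref{e:est} with the pair $(1,1)$. So assume $(p,d)\in\mathcal J$, which implies $m\le n$. By approximation, assume that $\Pi$ has finitely many non-zero rows. Put
\[
R=E\|Y_1-\Pi[Y]\|^2+2200e^3\mu\|\Pi\|^2 .
\]
It suffices to show that $\Delta_{p,d}\le R+C/n$, and one may assume $R\le1$.

For each row $a$ of $\Pi$, apply Lemma~\ref{le:dec} to $\tilde f$, $\omega$ and the polynomial $a(rz)$. Here $\nu\le e\mu$ and $\|a(r\,\cdot)\|_2\le e\|a\|_2$. If $\tilde b$ is the result, then $b(z)=\tilde b(z/r)$ satisfies $E_G[Gb]=a$. The first inequality in \eqref{e:adm} extends to $Gb-a$ by truncating the $g_i$. Using \eqref{e:bv} and summing over the rows gives random maps $B_j$, acting on the first $8k$ scores, with
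\[
E\Big\|Y_1-\sum_jB_jZ_{-j}\Big\|^2+4k\mu\,E_G\sum_jr^{2j}\|B_j\|_\cS^2\le R .
\]
Let $\Gamma$ be the total variance of these $8k$ scores given $G$. The event $\Gamma\le8kn$ has probability at least $1-1/n$. On this event, since $(1-r^{-2})^{-1}\le2m$,
\[
E_Y\Big\|\sum_{j\ge p}B_jZ_{-j}\Big\|^2\le\Gamma\Big(\sum_{j\ge p}\|B_j\|_\cS\Big)^2\le16kmn\,e^{-2p/m}\sum_jr^{2j}\|B_j\|_\cS^2 .
\]
The right-hand side has expectation at most $4n^{-3}$. Use $B_0,\ldots,B_{p-1}$ on this event, and zero otherwise. As $1/T\le4k\mu$, Minkowski's inequality gives $\Delta_{p,d}\le(\sqrt R+2n^{-3/2})^2+1/n\le R+9/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}\label{ss:minimax}

Let $\kappa=(n/m)^{1/(\alpha+1)}$, so that $\kappa^{-\alpha}=m\kappa/n\ge1/n$.

(a) Since $\lambda_1\le\tr f\le m+1$,
\[
\log\det(I+\kappa^\alpha f)\le\log\big(1+(m+1)n\big)+\int_0^\infty\log\big(1+(\kappa/x)^\alpha\big)dx\le C\kappa\log n .
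\]
For Gaussian curves, $E\exp(\|Y_0\|^2/4)\le2$, and so $M_n\le C\log n$. The claim follows from Lemma~\ref{le:adm}(b) and Theorem~\ref{th:sample}.

(b) Let $k=\lceil\kappa\rceil$, $v=(k+1)^{-\alpha}/4$ and $D=mk$. Take independent standard normal $\xi_{t,\ell}$ and $\eta_t$. Let $x_t\in\mathbb R^D$ list the $\xi_{t-j,\ell}$ with $1\le j\le m$ and $1\le\ell\le k$. For $|\theta|^2\le v$, put
\[
Y_t=(\theta^\top x_t+\eta_t/2)e_0+\sqrt v\sum_{\ell=1}^k\xi_{t,\ell}e_\ell .
\]
Then $E\|Y_0\|^2\le1$. The spectral density has rank at most $k+1$, and $\lambda_2\le v$ by interlacing. So the series belongs to $\mathcal G(m,\alpha)$. Its optimal filter has $\|\Pi\|^2=|\theta|^2/v\le1$. A forecast with $e_0$-coordinate $\hat y$ thus has excess error at least $E[(\hat y-\theta^\top x)^2]$, where $x=x_{n+1}$.

Give the coordinates of $\theta$ independent priors with density $\delta^{-1}\cos^2(\pi t/(2\delta))$ on $[-\delta,\delta]$, where $\delta^2=v/D$. Each has Fisher information $\pi^2/\delta^2$. Given all $\xi_{t,\ell}$, the data form a Gaussian regression with information matrix $4\sum_{t=1}^nx_tx_t^\top$. The van Trees inequality \cite{gl} in the direction $x$ bounds the conditional Bayes risk from below by
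\[
\frac{|x|^4}{4\sum_{t=1}^n(x^\top x_t)^2+\pi^2|x|^2/\delta^2}.
\]
Here $E|x|^2=D$ and $E[(x^\top x_t)^2]=D$ for $t\le n$. By the Cauchy--Schwarz inequality, the Bayes risk is at least $(4n/D+\pi^2/v)^{-1}\ge c\kappa^{-\alpha}$.

(c) Let $m=8q$ and $v=2^{-\alpha}/6$. With $D_t$ from \eqref{e:drift} and further independent standard normal $\xi_t$, put
\[
Y_t=\sqrt v\,\big(D_t+2\xi_te_m+\xi_{t-m}e_{m+1}\big).
\]
The non-zero dynamic eigenvalues are $5v$ and $v\sum_jc_j^2\le3v/4$, so the series belongs to $\mathcal G(m,\alpha)$.

Consider the following filter of order $m$. It predicts coordinate $m+1$ of $Y_1$ by $\langle Y_{1-m},e_m\rangle/2$. For $6q\le j<m$, it predicts coordinate $j$ by
\[
\frac1{6q}\sum_{i=0}^{6q-1}\frac{c_j}{c_i}\langle Y_{1-j+i},e_i\rangle .
\]
The other coordinates are predicted by zero. The non-zero predictions are exact, and $\|\Pi\|^2\le1/4+1/2$. Hence $\sigma_m^2\le E\|Y_0\|^2-v(1+1/8)$.

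The FPCs are $e_m,e_{m+1},e_{m-1},e_{m-2},\ldots$, in this order. If $pd\le m^2/8$, then $p<m$ or $d\le q$. If $p<m$, the regressors are independent of $\xi_1$ and $\xi_{1-m}$, so they explain a variance of at most $3v/4$. If $d\le q$, they are independent of all but at most $q$ coordinates of $D_1$, so they explain at most $v(1+3/32)$. In both cases the excess error is at least $v/32$.\qed

\begin{thebibliography}{99}\small\itemsep0ex
\bibitem{ad} Anderson, B.D.O. and Deistler, M. (2008). Properties of zero-free transfer function matrices. \emph{SICE J. Control Meas. Syst. Integr.} 1.
\bibitem{adh} Aue, A., Dubart Norinho, D. and H\"ormann, S. (2015). On the prediction of stationary functional time series. \emph{J. Amer. Statist. Assoc.} 110. arXiv:1208.2892.
\bibitem{aw} Azoury, K.S. and Warmuth, M.K. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Mach. Learn.} 43.
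\bibitem{bn} Boot, T. and Nibbering, D. (2019). Forecasting using random subspace methods. \emph{J. Econometrics} 209.
\bibitem{bri} Brillinger, D.R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day.
\bibitem{cge} Chen, Y., Goldsmith, A. and Eldar, Y.C. (2013). On the minimax capacity loss under sub-Nyquist universal sampling. arXiv:1304.7751.
\bibitem{dllm} Derezi\'nski, M., Liang, F., Liao, Z. and Mahoney, M.W. (2020). Precise expressions for random projections: low-rank approximation and randomized Newton. \emph{NeurIPS} 33.
\bibitem{fhlz} Forni, M., Hallin, M., Lippi, M. and Zaffaroni, P. (2015). Dynamic factor models with infinite-dimensional factor spaces: one-sided representations. \emph{J. Econometrics} 185.
\bibitem{gar} Garnett, J.B. (1981). \emph{Bounded Analytic Functions}. Academic Press.
\bibitem{ger} Gersing, P. (2024). On the existence of one-sided representations for the generalised dynamic factor model. arXiv:2410.18159.
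\bibitem{gl} Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\bibitem{hmt} Halko, N., Martinsson, P.G. and Tropp, J.A. (2011). Finding structure with randomness. \emph{SIAM Rev.} 53.
\bibitem{hjw} Han, Y., Jana, S. and Wu, Y. (2021). Optimal prediction of Markov chains with and without spectral gap. \emph{NeurIPS} 34.
\bibitem{hof} Hoffman, K. (1962). \emph{Banach Spaces of Analytic Functions}. Prentice-Hall.
\bibitem{hk} H\"ormann, S. and Kidzi\'nski, \L. (2015). A note on estimation in Hilbertian linear models. \emph{Scand. J. Statist.} 42.
\bibitem{hkh} H\"ormann, S., Kidzi\'nski, \L. and Hallin, M. (2015). Dynamic functional principal components. \emph{J. R. Stat. Soc. B} 77.
\bibitem{kk} Klepsch, J. and Kl\"uppelberg, C. (2017). An innovations algorithm for the prediction of functional linear processes. \emph{J. Multivariate Anal.} 155.
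\bibitem{kkw} Klepsch, J., Kl\"uppelberg, C. and Wei, T. (2017). Prediction of functional ARMA processes with an application to traffic data. \emph{Econom. Stat.} 1.
\bibitem{lej} LeJeune, D., Patil, P., Javadi, H., Baraniuk, R.G. and Tibshirani, R.J. (2022). Asymptotics of the sketched pseudoinverse. arXiv:2211.03751.
\bibitem{mm} Maillard, O.-A. and Munos, R. (2009). Compressed least-squares regression. \emph{NeurIPS} 22.
\bibitem{mr} Mas, A. and Roche, A. (2026). Minimax prediction in the functional autoregressive model. arXiv:2607.04823.
\bibitem{me} Mishali, M. and Eldar, Y.C. (2010). From theory to practice: sub-Nyquist sampling of sparse wideband analog signals. \emph{IEEE J. Sel. Top. Signal Process.} 4.
\bibitem{pt} Panaretos, V.M. and Tavakoli, S. (2013). Cram\'er--Karhunen--Lo\`eve representation and harmonic principal component analysis of functional time series. \emph{Stochastic Process. Appl.} 123.
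\bibitem{seo} Seo, W.-K. (2024). Optimal linear prediction with functional observations: why you can use a simple post-dimension reduction estimator. arXiv:2401.06326.
\bibitem{vov} Vovk, V. (2001). Competitive on-line statistics. \emph{Int. Stat. Rev.} 69.
\bibitem{wm} Wiener, N. and Masani, P. (1957). The prediction theory of multivariate stochastic processes, I. \emph{Acta Math.} 98.
\end{thebibliography}

\end{document}
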